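\documentclass[]{article}

\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{defn}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\QED}{\ensuremath{\hfill \Box}}
\newcommand{\markov}{\ensuremath{\leftrightarrow}}
\newcommand{\RD}{\mathcal{RD}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\title{A Chain-Rule Identity for the \\
Multiterminal Source-Coding Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Wagner-Anantharam outer bound for the
multiterminal source-coding problem, in its full generality. With a new
choice of auxiliary random variables, the single-letter expression in
the bound is exactly the normalized conditional entropy of the
messages. This identity comes from one expansion by the chain rule. The
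only inequality left in the proof is that entropy is at most the
logarithm of the alphabet size.
\end{abstract}

\section{Introduction}

The theorem of Slepian and Wolf~\cite{SW} describes the cost of
compressing correlated memoryless sources at separate locations. If the
decoder is to recover $Y_1,\ldots,Y_L$ without loss, then the rate
region consists of the vectors satisfying
\begin{equation*}
\sum_{\ell \in A} R_\ell \ge H(\bY_A|\bY_{A^c})
\quad \text{for all $A \subset \{1,\ldots,L\}$}.
\end{equation*}
Replacing lossless recovery with fidelity constraints of the kind
introduced by Shannon~\cite{Shannon} yields the \emph{multiterminal
source-coding problem}. Its solution is known in a number of cases,
among them those of Wyner and Ziv~\cite{WZ}; Gel'fand and
Pinsker~\cite{GP}; Berger and Yeung~\cite{BY}; Oohama~\cite{Oohama} and
Prabhakaran, Tse, and Ramchandran~\cite{PTR}; and Courtade and
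Weissman~\cite{CW}. For general sources one relies on inner and outer
bounds, the classical ones being those of Berger~\cite{Berger} and
Tung~\cite{Tung}.

Wagner and Anantharam~\cite{WA05,WA08} strengthened the Berger-Tung
outer bound by adjoining to the source a variable $X$ that makes the
observations conditionally independent. Their bound determines the sum
rate of the binary erasure CEO problem and implies the converse for the
Gaussian one. Rahman and Wagner~\cite{RW} later obtained an analogue
for distributed hypothesis testing. Recently Chen, Sun, and
Xu~\cite{CSX} showed that, for two encoders and under regularity
conditions, the bound is tight at all sufficiently small distortions.

The purpose of this note is to simplify the proof of this bound. The
original argument, which is the only one we know of for the general
statement, reaches the single-letter expression through a sequence of
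expansions, an estimate for each encoder, and a separate calculation
for the sum rate. We show that the expression is just the chain rule
applied to the list
\begin{equation}
\label{list}
X(1),\ldots,X(n),\ \bY(1),\ldots,\bY(n).
\end{equation}
Choose a time $\tau$ at random and cut the list at $X(\tau)$ and at
$\bY(\tau)$. The first two pieces supply the auxiliary random variables
$T$ and $W$ of the bound, and the third serves as private randomness
for the encoders. Nothing has to be estimated.

The theorem and its proof occupy the next section.
Section~\ref{relation} compares the proof with earlier ones, and
Section~\ref{recover} records two by-products.

\section{Formulation and Main Result}

The model and the bound are those of~\cite{WA05}, except that we write
$S$ for the side information called $Y_{L+1}$ there. The source
consists of i.i.d.\ copies $(Y_0(i),\bY(i),S(i))$, $1 \le i \le n$, of
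a finite-alphabet vector $(Y_0,\bY,S)$, where
$\bY = (Y_1,\ldots,Y_L)$. We write $S^n$ for a whole block, $S(i:j)$
for its entries from time $i$ to time $j$ (empty if $i > j$), and
$S(i^c)$ for all entries but the $i$th, and likewise for other
sequences. For $A \subset \{1,\ldots,L\}$, we write $\bY_A$ for
$(Y_\ell)_{\ell \in A}$ and $A^c$ for $\{1,\ldots,L\} \setminus A$.
Logarithms are natural.

In a \emph{code} of block length $n$, encoder $\ell$ sends a message
\begin{equation*}
J_\ell = f_\ell(Y_\ell^n) \in \{1,\ldots,M_\ell\},
\qquad 1 \le \ell \le L,
\end{equation*}
and the decoder forms estimates $Z_k^n = \varphi_k(\bJ,S^n)$,
$1 \le k \le K$. No terminal sees $Y_0^n$. Given nonnegative functions
$d_1,\ldots,d_K$, the $k$th \emph{distortion} of the code is
\begin{equation*}
\Delta_k = \frac{1}{n} \sum_{i=1}^n
  E[d_k(Y_0(i),\bY(i),S(i),Z_k(i))].
\end{equation*}

\begin{defn}
The set $\RD_\star$ consists of the vectors $(\mathbf{R},\mathbf{D})$
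for which some code has $\log M_\ell \le nR_\ell$ for all $\ell$ and
$\Delta_k \le D_k$ for all $k$. The \emph{rate-distortion region} is
$\overline{\RD_\star}$.
\end{defn}

The bound involves two families of finite-alphabet random variables.
The first, $\chi$, contains every $X$, jointly distributed with the
source, such that $Y_1,\ldots,Y_L$ are independent given $(X,S)$. The
second, $\Gamma_o$, contains every $\gamma = (\bU,\bZ,W,T)$ such that
\begin{enumerate}
\item[(\emph{i})] $(W,T)$ and $(Y_0,\bY,S)$ are independent,
\item[(\emph{ii})] $U_\ell \markov (Y_\ell,W,T) \markov
  (Y_0,\bY_{\ell^c},S,\bU_{\ell^c})$ is a Markov chain for each
  $\ell$, and
\item[(\emph{iii})] $(Y_0,\bY,W) \markov (\bU,S,T) \markov \bZ$ is a
  Markov chain.
\end{enumerate}
Members of the two families are always joined by the \emph{Markov
coupling} $X \markov (Y_0,\bY,S) \markov \gamma$. All four requirements
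are met if the joint distribution has the form
\begin{equation}
\label{factor}
p(x,y_0,\mathbf{y},s)\, p(w,t)
\Bigg[\prod_{\ell=1}^L p(u_\ell|y_\ell,w,t)\Bigg]
p(\mathbf{z}|\mathbf{u},s,t).
\end{equation}
Indeed, $x$ occurs only in the first factor, which gives the coupling,
and $\mathbf{z}$ only in the last, which gives (\emph{iii}). Summing
out $\mathbf{z}$ gives (\emph{ii}), and then summing out $\mathbf{u}$
gives~(\emph{i}).

\begin{defn}
For $X \in \chi$, $\gamma \in \Gamma_o$, and
$A \subset \{1,\ldots,L\}$, put
\begin{equation*}
\rho_A(X,\gamma) = I(X;\bU_A|\bU_{A^c},S,T)
  + \sum_{\ell \in A} I(Y_\ell;U_\ell|X,S,W,T).
\end{equation*}
Let $\RD_o(X,\gamma)$ be the set of $(\mathbf{R},\mathbf{D})$ with
$\sum_{\ell \in A} R_\ell \ge \rho_A(X,\gamma)$ for all $A$ and
$D_k \ge E[d_k(Y_0,\bY,S,Z_k)]$ for all $k$, and let
\begin{equation*}
\RD_o = \bigcap_{X \in \chi} \bigcup_{\gamma \in \Gamma_o}
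  \RD_o(X,\gamma).
\end{equation*}
\end{defn}

The first sentence of the following result is Theorem~1
of~\cite{WA05}. The second is the sharper form in which we prove it.

\begin{theorem}
\label{main}
We have $\RD_\star \subset \RD_o$, and hence
$\overline{\RD_\star} \subset \overline{\RD_o}$. More precisely, for
every code and every $X \in \chi$ there is a $\gamma \in \Gamma_o$ such
that $E[d_k(Y_0,\bY,S,Z_k)] = \Delta_k$ for all $k$ and
\begin{equation}
\label{identity}
n\rho_A(X,\gamma) = H(\bJ_A|\bJ_{A^c},S^n) \quad \text{for all $A$}.
\end{equation}
\end{theorem}

\emph{Proof.} The second assertion implies the first, because the
right-hand side of~(\ref{identity}) is at most
$\sum_{\ell \in A} \log M_\ell$.

Adjoin $X^n$ to the source so that the letters
$(X(i),Y_0(i),\bY(i),S(i))$ are i.i.d.\ copies of $(X,Y_0,\bY,S)$. Let
$\tau$ be uniform on $\{1,\ldots,n\}$ and independent of them. From now
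on $X$, $Y_0$, $\bY$, $S$, and $\bZ$ denote the values at time $\tau$,
so the expected distortions equal $\Delta_k$. Take $\bU = \bJ$, and
define $T$, $W$, and $\bV$ by
\begin{equation*}
\underbrace{\tau,\, S(\tau^c),\, X(1:\tau-1)}_{T},\ X(\tau),\
\underbrace{X(\tau+1:n),\, \bY(1:\tau-1)}_{W},\ \bY(\tau),\
\underbrace{\bY(\tau+1:n)}_{\bV}.
\end{equation*}

The letter at time $\tau$ is independent of $(W,T,\bV)$. Given $(W,T)$,
the strings $V_\ell = Y_\ell(\tau+1:n)$ are independent, since
$X \in \chi$ makes their conditional distribution
$\prod_\ell \prod_{i > \tau} p(y_\ell(i)|x(i),s(i))$. Moreover,
$U_\ell$ is a function of $(Y_\ell,V_\ell,W,T)$, and $\bZ$ is a
function of $(\bU,S,T)$. Summing out $\bV$ therefore
gives~(\ref{factor}). Thus $\gamma = (\bU,\bZ,W,T)$ is in $\Gamma_o$
and has the Markov coupling with $X$.

The messages are functions of the list~(\ref{list}), so the chain rule
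gives
\begin{align*}
H(\bJ_A|\bJ_{A^c},S^n)
 & = \sum_{i=1}^n I(X(i);\bJ_A|\bJ_{A^c},S^n,X(1:i-1)) \\
 & \qquad + \sum_{i=1}^n
     I(\bY(i);\bJ_A|\bJ_{A^c},S^n,X^n,\bY(1:i-1)) \\
 & = n I(X;\bU_A|\bU_{A^c},S,T) + n I(\bY;\bU_A|\bU_{A^c},X,S,W,T).
\end{align*}
The second equality is an average over $\tau$: when $\tau = i$, the
pair $(S,T)$ amounts to $(S^n,X(1:i-1))$, and $(X,S,W,T)$ amounts to
$(S^n,X^n,\bY(1:i-1))$. Finally, by~(\ref{factor}) the pairs
$(Y_\ell,U_\ell)$ have the product distribution
$\prod_\ell p(y_\ell|x,s)\,p(u_\ell|y_\ell,w,t)$ given $(X,S,W,T)$. The
last mutual information is therefore
$\sum_{\ell \in A} I(Y_\ell;U_\ell|X,S,W,T)$, which
proves~(\ref{identity}). \QED

\medskip

The construction can be read as a scheme for encoding a single letter.
The terminals plant that letter at position $\tau$ of a simulated
block and run the block code. Everyone knows $T$, the encoders also
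share $W$, and encoder $\ell$ draws the rest of its block, $V_\ell$, on
its own. The role of $X$ is to make these last draws independent.

Most of the ingredients are borrowed. Adjoining $X^n$, and separating
the information about $X^n$ from the remaining information about
$\bY^n$, are the central ideas of Wagner and Anantharam. They trace the
former to Ozarow~\cite{Ozarow} and the latter
to~\cite{GP,Oohama,PTR}. Conditioning on past observations is as old as
the Berger-Tung outer bound, and auxiliary variables that join the past
of one sequence to the future of another are familiar from Csisz\'ar
and K\"orner~\cite{CK78}. What we add is the particular choice of
$(\bU,W,T)$ and the resulting identity~(\ref{identity}).

\section{Relation to Existing Proofs}
\label{relation}

In our notation, the choice made in~\cite{WA05} is
\begin{equation}
\label{old}
U_\ell' = (J_\ell,X(1:\tau-1),S(\tau^c)), \quad
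W' = (X(\tau^c),S(\tau^c)), \quad T' = \tau.
\end{equation}
It calls for two arguments that have no counterpart above.

First, $W'$ contains no past observations, while the chain rule
produces terms that are conditioned on them. The original proof
accordingly splits the block quantity among the encoders and expands
each part over time. It then removes the past from each term by showing
that
\begin{equation}
\label{lost}
I(Y_\ell(i);J_\ell|X^n,S^n,Y_\ell(1:i-1))
  \ge I(Y_\ell(i);J_\ell|X^n,S^n),
\end{equation}
which takes two more expansions and the memorylessness of the source.
But the past need not be removed. It is independent of the current
letter, and condition (\emph{iii}) does not require the decoder to know
$W$, so it can be stored there.

Second, (\ref{old}) places $X(1:\tau-1)$ and $S(\tau^c)$ inside each
$U'_\ell$. They then enter the conditioning in the first term of
$\rho_A$ only through $\bU'_{A^c}$, so the case $A^c = \emptyset$
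requires a calculation of its own. Placing them in $T$ treats every $A$
alike.

The verification that $\gamma \in \Gamma_o$, which~\cite{WA05} leaves
to the reader, is included in our proof.

Among later arguments, the closest we know is the converse of Courtade
and Weissman~\cite{CW} for the CEO problem under logarithmic loss. They
too keep the past observations, by using $(J_\ell,Y_\ell(1:i-1))$ as
the $\ell$th auxiliary variable, and they use $X(i^c)$ for time
sharing. Their argument has no separate $W$. It handles the information
about $X^n$ by inequalities, one of which is specific to logarithmic
loss, and it does not give Theorem~\ref{main}.

\subsection{Toy Example}

The two choices of auxiliary variables are not relabelings of each
other. Suppose that $L = 1$, that $Y_1$ is a fair bit, and that $X$ and
$S$ are constant. Let $n \ge 2$, and let $J_1$ be the parity of
$Y_1^n$. Each bit is independent of the parity, so~(\ref{old}) gives
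$\rho_{\{1\}} = 0$. The entire entropy of the message is lost
in~(\ref{lost}). With our choice, $W$ is $Y_1(1:\tau-1)$. The parity is
then uninformative about the current bit if $\tau < n$ and determines
it if $\tau = n$, so $\rho_{\{1\}} = (\log 2)/n$, as~(\ref{identity})
requires. This does not change the region $\RD_o$, which takes a union
over all $\gamma$.

\section{Recovery of Related Results}
\label{recover}

Neither of the following results is needed for Theorem~\ref{main}. The
first is the continuous version of the bound. Wagner and Anantharam
state it for the Gaussian CEO problem, with the proof
omitted~\cite[Appendix~D]{WA05}. There they impose the additional
condition
\begin{enumerate}
\item[(\emph{iv})] given $(W,T)$, each $U_\ell$ has a discrete
distribution.
\end{enumerate}

\begin{prop}
Theorem~\ref{main} remains true if the source, $X$, and $\gamma$ take
values in Euclidean spaces, the code and the $d_k$ are measurable, and
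(\emph{iv}) is added to the definition of $\Gamma_o$.
\end{prop}

\emph{Proof.} Use the same $\gamma$, padding $W$ and $T$ with zeros to
a fixed length. Condition (\emph{iv}) holds because $U_\ell = J_\ell$
takes finitely many values. The derivation of~(\ref{factor}) uses only
independence and functional dependence, so it is valid when the factors
are read as probability kernels. Every mutual information in the proof
has a message, or a vector of messages, as one argument. It is thus a
difference of two finite conditional entropies. The chain rule is then
a telescoping sum, and the final step is the additivity of conditional
entropy over conditionally independent components. \QED

\medskip

We return to finite alphabets. Since~(\ref{identity}) is exact, the
standard multi-letter description of the rate-distortion region can be
written in terms of the bound itself. For $X \in \chi$, let
$\Gamma_c(X) \subset \Gamma_o$ be the set of $\gamma$ that the proof of
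Theorem~\ref{main} constructs from codes.

\begin{prop}
For every $X \in \chi$, the rate-distortion region is the closure of
$\bigcup_{\gamma \in \Gamma_c(X)} \RD_o(X,\gamma)$.
\end{prop}

\emph{Proof.} The proof of Theorem~\ref{main} shows that the union
contains $\RD_\star$. For the other direction we use the Slepian-Wolf
theorem in the following form~\cite[Section~3.1]{CK}. Suppose that
$(\bJ,B)$ has a finite alphabet and that
$\sum_{\ell \in A} r_\ell > H(\bJ_A|\bJ_{A^c},B)$ for all nonempty $A$.
Then $m$ independent copies of $J_1,\ldots,J_L$ can be encoded
separately at rates $r_1,\ldots,r_L$ and recovered by a decoder that
knows the copies of $B$, with error probability tending to zero as
$m \rightarrow \infty$.

Let $(\mathbf{R},\mathbf{D}) \in \RD_o(X,\gamma)$, where $\gamma$ comes
from a code of block length $n$, and let $\epsilon > 0$.
By~(\ref{identity}), the hypothesis holds with $B = S^n$ and
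$r_\ell = n(R_\ell + \epsilon)$. Run the code on $m$ blocks, convey the
messages in this way, and apply the original decoder to each block. The
distortion measures take only finitely many values on that decoder's
outputs, so for large $m$ the $k$th distortion is at most
$D_k + \epsilon$. Letting $\epsilon \rightarrow 0$ shows that
$(\mathbf{R},\mathbf{D}) \in \overline{\RD_\star}$. \QED

\medskip

Thus any gap between the Wagner-Anantharam bound and the
rate-distortion region is due entirely to members of $\Gamma_o$ that do
not arise from a code.

\end{document}
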